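# CO-HIGGS BUNDLES WITH SMOOTH SPECTRAL COVERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalues of a co-Higgs field sweep out a subvariety of the tangent bundle, called the spectral cover. Smooth spectral covers allow co-Higgs bundles to be traded for line bundles. Up to finite étale covers, we determine all projective manifolds on which such covers exist, in every dimension and rank. If $X$ has a normal spectral cover of degree at least 2, then an étale cover of $X$ either carries a nowhere vanishing vector field or splits off a projective space. In the other direction, elliptic normal curves yield stable co-Higgs bundles on $\mathbf{CP}^n$ with smooth spectral cover of degree $n+1$, the least possible. Hence a simply connected projective manifold has a smooth spectral cover of degree at least 2 exactly when a projective space is one of its direct factors. The proof gives the same splitting whenever a deformation of a surjective morphism onto $X$ moves the pullback of an ample line bundle.

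## 1. INTRODUCTION

Our purpose is to find the projective manifolds over which co-Higgs bundles can be abelianized. These bundles are what Gualtieri's generalized holomorphic bundles [8] become on an ordinary complex manifold.

**Definition 1.1.** A *co-Higgs bundle* on $X$ is a pair $(V,\Phi)$, where $V$ is a holomorphic vector bundle and $\Phi:V\to V\otimes T_X$ is a holomorphic map with $\Phi\wedge\Phi=0$.

The components of $\Phi$ commute, so they have joint eigenvalues, which are tangent vectors. Together the eigenvalues form an object of the following kind.

**Definition 1.2.** A *spectral cover of degree $d$* of $X$ is a reduced closed subvariety $Y\subset\operatorname{Tot}(T_X)$, finite of degree $d$ over $X$, all of whose components dominate $X$.

The spectral cover of $(V,\Phi)$ has degree at most $\operatorname{rk}V$. It has degree 1 exactly when the trace-free part of $\Phi$ is nilpotent. If it is smooth of degree $\operatorname{rk}V$, then $V$ is the direct image of a line bundle on it. Conversely, every line bundle on a smooth spectral cover pushes down to a co-Higgs bundle [9, 21]. This correspondence is the basis of the theory of Hitchin systems on curves.

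On $\mathbf{CP}^1$ the generic spectral cover is smooth, and the correspondence works well [9, 19]. Higher dimensions behave differently. Rayan [20] proved vanishing theorems in rank 2 on K3 surfaces and surfaces of general type, and Corrêa [4] studied the surfaces carrying nilpotent fields of rank 2. On $\mathbf{CP}^2$, Rayan constructed 8-dimensional families of co-Higgs bundles from Schwarzenberger bundles. He observed that their spectral covers are singular [20, §8.1]. We will see that this could not have been avoided in rank 2, that it can be avoided in rank 3, and that the possibility of avoiding it essentially characterizes projective space.

### 1.1. Results

The main result is Theorem 7.2.

> *If a projective manifold $X$ has a normal spectral cover of degree $d\ge2$, then a finite étale cover of $X$ either carries a nowhere vanishing holomorphic vector field or is a product $\mathbf{CP}^k\times X'$ with $1\le k\le d-1$. Conversely, manifolds of these two kinds have smooth spectral covers of degrees $2$ and $k+1$ respectively.*

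For simply connected $X$ it says that a smooth spectral cover of degree at least 2 exists if and only if $X\cong\mathbf{CP}^k\times X'$ with $k\geq 1$. Moreover, up to translation by a vector field, every such cover is pulled back from the product of the projective factors (Theorem 7.4). The examples on $\mathbf{CP}^n$ are constructed in Theorem 3.1. On the plane they arise when the conic in Schwarzenberger's construction is replaced by a cubic.

The starting point is that Hitchin's B-field action [9] is never trivial on the Picard variety of a normal spectral cover of degree at least 2. This produces holomorphic 1-forms on the cover. Pairing them with the eigenvalues splits the tangent bundle of $X$. Abel's theorem then shows that suitable rational curves sweep out projective spaces, and the ramification of the cover forces these into a product.

The same argument applies to deformations of morphisms (Theorem 7.1 and Corollary 7.5), and the closest earlier work is on that subject. Deformations of surjective morphisms onto non-uniruled varieties were described by Hwang, Kebekus and Peternell [13]. For Fano manifolds of Picard number one other than $\mathbf{CP}^n$, Hwang and Mok showed that they come from automorphisms when the variety of minimal rational tangents is nonlinear or finite [15, 12], and Hwang showed this when $b_4=1$ [11]. In these cases their conclusions are stronger than ours. We assume nothing about the Picard number, the canonical class or the rational curves, and most of the work concerns the case of linear tangents. As a by-product we recover the classification of simply connected smooth images of abelian varieties [14, 6].

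### 1.2. Range of the classification

There is no restriction on rank, Chern classes or stability. Among simply connected surfaces, only $\mathbf{CP}^2$ and $\mathbf{CP}^1\times\mathbf{CP}^1$ have normal spectral covers of degree at least 2. Among Fano manifolds that are not products, only $\mathbf{CP}^n$ does. We classify the manifolds, and we do not list all the smooth spectral covers of $\mathbf{CP}^n$ itself.

### 1.3. Facts about rational curves and foliations

Besides the standard theory of free curves [17], we use the following results for a projective manifold $X$ of dimension $n$.

* **(F1)** [16, Cor. 5]. Let $C\subset X$ be a general complete intersection curve of high degree. At a general point of $C$, every ample locally free subsheaf of $T_X|_C$ is tangent to the fibre of the rationally connected quotient of $X$.

* **(F2)** Bend-and-break [5, Prop. 3.2]. Let $c:\mathbf{CP}^1\to X$ be a rational curve. Suppose that the space of maps agreeing with $c$ at $0$ and $\infty$ has dimension at least 2 at $[c]$. Then $c_*\mathbf{CP}^1$ is numerically equivalent to a connected, non-integral, effective cycle of rational curves through $c(0)$ and $c(\infty)$.

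* **(F3)** [1, §2 and Thm. 3.1]. Let $\mathcal H$ be a component of the space of rational curves whose members cover $X$ and have anticanonical degree $k+1$. Suppose that the members through a general point $x$ form a proper family. Then a general member $c$ is *standard*, meaning that
$$c^*T_X\cong\mathcal O(2)\oplus\mathcal O(1)^{k-1}\oplus\mathcal O^{n-k}.$$
The variety $\mathcal C_x\subset\mathbf P(T_xX)$ of tangent directions to members through $x$ has pure dimension $k-1$. Suppose in addition that $\mathcal C_x$ is a union of linear subspaces. Then there are a finite surjective morphism $\rho:X^\dagger\to X$ from a normal variety, a dense open set $X^\flat\subset X^\dagger$, and a $\mathbf{CP}^k$-bundle $\pi:X^\flat\to B$, such that the general members of $\mathcal H$ are the images of the general lines in the fibres of $\pi$.

* **(F4)** [10, Cor. 2.11]. An integrable subbundle of $T_X$ with one compact rationally connected leaf is the relative tangent bundle of a submersion onto a compact complex manifold.

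### 1.4. Notation

Throughout, $X$ is a connected complex projective manifold of dimension $n\ge1$, and $T=T_X$. We fix an ample line bundle $H$ and use it to compute degrees. The letter $\omega$ denotes both $c_1(H)\in H^1(X,\Omega^1_X)$ and a Kähler form representing it. The tautological section of the pullback of $T$ to a spectral cover is written $\eta$.

## 2. THE B-FIELD CLASS

Let $q:Y\to X$ be a morphism and let $a\in H^0(Y,q^*T)$. Contraction with $a$ maps $q^*\Omega_X^1$ to $\mathcal O_Y$, and so sends $\omega$ to a class
$$\kappa(a)\in H^1(Y,\mathcal O_Y).$$
If we regard $a$ as a first-order deformation of $q$, then $\kappa(a)$ is the resulting deformation of $q^*H$. For a spectral cover, $\kappa(\eta)$ is the direction in $\operatorname{Pic}(Y)$ along which the B-field $\omega$ moves co-Higgs bundles [9].

**Proposition 2.1.** *If $q:Y\to X$ is a spectral cover of degree at least 2, then $\kappa(\eta)\ne0$.*

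*Proof.* We apply Bott's vanishing argument [3] to the difference of two eigenvalues. Since the degree is at least 2, the fibre product $Y\times_XY$ has a component $W$ that dominates $X$ and is not contained in the diagonal. Since $Y$ is embedded in $\operatorname{Tot}(T)$, the ideal of the diagonal is generated by the components of
$$\delta=p_1^*\eta-p_2^*\eta.$$
Choose a projective resolution $\widetilde W\to W$ on which this ideal becomes an invertible sheaf $\mathcal O(-R)$. Let $\mu:\widetilde W\to X$ be the induced map. Contraction with $\delta$ gives an exact sequence
$$0\longrightarrow\mathcal K\longrightarrow\mu^*\Omega^1_X\longrightarrow\mathcal O(-R)\longrightarrow0,$$
where $\mathcal K$ is locally free of rank $n-1$.

Represent $\omega$ by a Čech cocycle $(\omega_{ij})$ on an affine cover of $X$. If $\kappa(\eta)=0$, then $\omega_{ij}(\eta)=u_i-u_j$ for regular functions $u_i$ on the corresponding open sets of $Y$. The functions $p_1^*u_i-p_2^*u_i$ lie in the ideal of the diagonal. They are therefore sections of $\mathcal O(-R)$, and their coboundary is $\omega_{ij}(\delta)$.

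It follows that $\mu^*\omega$ comes from $H^1(\widetilde W,\mathcal K)$. As $\wedge^n\mathcal K=0$, its $n$-th power vanishes in $H^n(\widetilde W,\Omega^n_{\widetilde W})$. This contradicts $(\mu^*H)^n>0$. ∎

If $v$ is a nowhere vanishing vector field, its graph and the zero section form a smooth spectral cover of degree 2. We recover a classical fact.

**Corollary 2.2.** *A nowhere vanishing holomorphic vector field $v$ on $X$ has $\kappa(v)\neq0$. In particular, no such field exists when $X$ is simply connected.*

## 3. ELLIPTIC EXAMPLES

Proposition 2.1 tells us to look for smooth spectral covers among irregular varieties. Let $E$ be an elliptic curve and $L$ a line bundle of degree $n+1$ on $E$. Identify $\mathbf{CP}^n$ with the linear system $|L|$. For positive integers $r,s$ with $r+s=n+1$, put
$$Y_r=\{(D',D'')\in \operatorname{Sym}^rE\times\operatorname{Sym}^sE\;:\;D'+D''\in|L|\}.$$
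This is a $\mathbf{CP}^{r-1}\times\mathbf{CP}^{s-1}$-bundle over $\operatorname{Pic}^r(E)$, so it is smooth and connected. Addition of divisors is a finite map $q:Y_r\to|L|$ of degree $\binom{n+1}{r}$. As an abstract cover, $Y_1$ is well known; see [7, §2.1].

Write $E=\mathbf C/\Lambda$. Translating $D'$ by $st$ and $D''$ by $-rt$ defines a flow on $Y_r$. Let $\xi$ be its generator.

**Theorem 3.1.** *The section $dq(\xi)$ embeds $Y_r$ in $\operatorname{Tot}(T_{\mathbf{CP}^n})$. Every line bundle on $Y_r$ therefore pushes down to a stable co-Higgs bundle of rank $\binom{n+1}{r}$ with smooth spectral cover.*

*Proof.* Fix $D=\sum m_jp_j\in|L|$. Choose disjoint discs about the points $p_j$, each with the flat coordinate centred at $p_j$. For a divisor near $D$, let $P_{j,l}$ be the $l$-th power sum of the coordinates of its points in the $j$-th disc. The functions $P_{j,l}$ with $1\le l\le m_j$ are coordinates on $\operatorname{Sym}^{n+1}E$.

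Define $P'_{j,l}$ and $P''_{j,l}$ in the same way from $D'$ and $D''$, so that $P_{j,l}=P'_{j,l}+P''_{j,l}$. In particular $P'_{j,0}=m_j'$ is the number of points of $D'$ in the $j$-th disc. Differentiating along the flow gives
$$\xi(P_{j,l})=l\,\big(sP'_{j,l-1}-rP''_{j,l-1}\big)=l\,\big((n+1)P'_{j,l-1}-rP_{j,l-1}\big).$$
Hence each $P'_{j,l}$ with $0\le l<m_j$ is the pullback of a function on $\operatorname{Tot}(T_{\mathbf{CP}^n})$, defined over a neighbourhood of $D$.

The integers $m'_j$ distinguish the points of $q^{-1}(D)$, so our map is injective. The coordinates of $\operatorname{Sym}^rE$ at $D'$ are the $P'_{j,l}$ with $1\le l\le m'_j$. These are among the functions just found, unless $l=m'_j=m_j$, in which case $P'_{j,l}=P_{j,l}$. The same holds for $D''$. So the map is also an immersion.

Finally, the invariant subsheaves of the direct image of a line bundle $M$ correspond to the subsheaves of $M$. Since $Y_r$ is irreducible, none has intermediate rank, and stability follows. ∎

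Schwarzenberger's double cover of $\mathbf{CP}^2$ consists of a line together with a point where it meets a fixed conic. For $n=2$, the cover $Y_1$ is the same construction for a smooth cubic.

## 4. SPLITTING THE TANGENT BUNDLE

### 4.1. Traces from a Galois cover

In §§4–6, $f:Z\to X$ is a finite Galois cover with group $G$, and $Z$ is normal and connected. Let $\Delta\subset X$ be the branch divisor. We call the points of $Z$ over $X\setminus\Delta$ *unramified*. At such a point we identify $T_zZ$ with $T_{f(z)}X$.

Over a smooth point of $\Delta$, the variety $Z$ is smooth. There are coordinates $(u,y)$ on $Z$ and $(h,y)$ on $X$ in which $f$ is given by $h=u^e$. The stabilizer of the point is generated by an element $\sigma$ that multiplies $u$ by a primitive $e$-th root of unity. We call $\sigma$ an *inertia generator* of the divisor $u=0$. Expanding in powers of $u$ shows the following.

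**(4.1)** *Near such a point, a $\sigma$-invariant holomorphic 1-form is the pullback of a holomorphic 1-form on $X$.*

Let $\widetilde Z\to Z$ be a resolution that is an isomorphism over the smooth locus, and put $\mathfrak w=H^0(\widetilde Z,\Omega^1)$. The group $G$ acts on $\mathfrak w$, since this space is a birational invariant. It acts on $H^0(Z,f^*T)$ by $(ga)(z)=a(g^{-1}z)$. For a subspace $\mathfrak b\subset H^0(Z,f^*T)$, we write $\mathfrak b(z)\subset T_{f(z)}X$ for its space of values at $z$.

Let $\mathfrak a\subset H^0(Z,f^*T)$ be a $G$-submodule and let
$$A=\sum_l\alpha_l\otimes a_l\in(\mathfrak w\otimes\mathfrak a)^G.$$
At an unramified point $z$, this gives a linear map $A_z:T_{f(z)}X\to\mathfrak a$. Following it by evaluation at $z$, we set
$$\theta_A(v)=A_z(v)(z)=\sum_l\alpha_l(v)\,a_l(z).\tag{4.2}$$
By invariance, $\theta_A$ is an endomorphism of $T$ over $X\setminus\Delta$. If $w$ is a local holomorphic 1-form on $X$, then $w\circ\theta_A=\sum w(a_l)\alpha_l$ is invariant and holomorphic on the smooth locus of $Z$. By (4.1) and Hartogs' theorem, $\theta_A$ extends to an element of $H^0(X,\operatorname{End}T)$.

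**Proposition 4.3.** *Suppose that $\eta\in H^0(Z,f^*T)$ has $\kappa(\eta)\ne0$. Then there exist*

* *a holomorphic splitting $T=\mathcal S\oplus\mathcal N$ with $\mathcal S\neq0$,*
* *an irreducible $G$-module $\mathfrak a\subset H^0(Z,f^*\mathcal S)$, isomorphic to a submodule of the span of $G\eta$, and*
* *an element $A\in(\mathfrak w\otimes\mathfrak a)^G$,*

*such that $\theta_A$ is the projection onto $\mathcal S$ along $\mathcal N$.*

*Proof.* Since $Z$ is normal, $H^1(Z,\mathcal O)$ injects into $H^1(\widetilde Z,\mathcal O)$. There $\kappa(\eta)$ is represented, up to sign, by the $(0,1)$-form $\iota_\eta\omega$. By Hodge theory, $\iota_\eta\omega=\bar\alpha+\bar\partial\varphi$ for a nonzero $\alpha\in\mathfrak w$ and a smooth function $\varphi$.

Contracting the identity $\alpha\wedge\omega^n=0$ with $\eta$ gives, at unramified points,
$$\alpha(\eta)\,\omega^n=n\,\alpha\wedge\iota_\eta\omega\wedge\omega^{n-1}.$$
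Put $A_0=\sum_{g\in G}g\alpha\otimes g\eta$. By Stokes' theorem,
$$\int_X\operatorname{tr}(\theta_{A_0})\,\omega^n=n\int_{\widetilde Z}\alpha\wedge\iota_\eta\omega\wedge\omega^{n-1}=n\int_{\widetilde Z}\alpha\wedge\bar\alpha\wedge\omega^{n-1}\ne0 .$$

Decompose the span of $G\eta$ into irreducible modules, and decompose $A_0$ accordingly. For one summand $\mathfrak a'$, the corresponding part $A'$ has $\operatorname{tr}\theta_{A'}\neq0$.

The characteristic polynomial of $\theta_{A'}$ is constant on $X$. So $T=\mathcal S\oplus\mathcal N$, where $\theta_{A'}$ is invertible on $\mathcal S\ne0$ and nilpotent on $\mathcal N$. Let $\chi$ be the endomorphism that inverts $\theta_{A'}$ on $\mathcal S$ and vanishes on $\mathcal N$. Take $\mathfrak a=\chi\mathfrak a'$ and $A=(1\otimes\chi)A'$. ∎

We fix these data until the end of §6 and write $\theta=\theta_A$. By (4.2), $\mathfrak a(z)=\mathcal S_{f(z)}$ at every unramified point.

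### 4.2. Summands of nonpositive degree

**Proposition 4.4.** *If $\deg\mathcal S\le0$, then a finite étale cover of $X$ carries a nowhere vanishing vector field.*

*Proof.* Some exterior product of elements of $\mathfrak a$ is a nonzero section of $f^*\det\mathcal S$. By the hypothesis it has no zeros. So $f^*\mathcal S$ is trivial, and a nonzero element of $\mathfrak a$ vanishes nowhere.

If $g\in G$ fixes a point $z$, then $ga-a$ vanishes at $z$ for every $a\in\mathfrak a$. Hence $ga=a$. The kernel $G_0$ of the action on $\mathfrak a$ thus contains all stabilizers of points. Therefore $Z/G_0\to X$ is étale, and the elements of $\mathfrak a$ descend to vector fields on $Z/G_0$. ∎

## 5. RATIONAL CURVES

In this section and the next, we assume that $\deg\mathcal S>0$.

### 5.1. Curves tangent to the summand

Let $X^\circ\subset X$ be the open set over which $\mathfrak a$ spans $f^*\mathcal S$. It contains $X\setminus\Delta$. By the *$\mathcal S$-degree* of a rational curve $c:\mathbf{CP}^1\to X$ we mean $\deg c^*\mathcal S$.

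**Lemma 5.1.**

1. *If a rational curve $c$ meets $X^\circ$, then $c^*\mathcal S$ is nef. If its $\mathcal S$-degree is zero, then it is contained in $X^\circ$.*
2. *Some rational curve meeting $X^\circ$ has positive $\mathcal S$-degree.*

*Proof.* (1) Pull $\mathcal S$ back to the normalization of a component of $Z\times_X\mathbf{CP}^1$ dominating $\mathbf{CP}^1$. There it is generically spanned by $\mathfrak a$, so it is nef. If its degree is zero, then sections forming a basis at one point form a basis everywhere.

(2) On a general complete intersection curve, the first step of the Harder–Narasimhan filtration of $\mathcal S$ has positive slope and so is ample. By (F1), there is a point $x\in X^\circ$ on a general fibre $F$ of the rationally connected quotient with $\mathcal S_x\cap T_xF\ne0$.

Let $c$ be a very free curve in $F$ through $x$. The normal bundle of $F$ is trivial, so $c^*T$ is nef and its positive part is $c^*T_F$. This positive part is also the sum of the positive parts of $c^*\mathcal S$ and $c^*\mathcal N$. Hence the nef bundle $c^*\mathcal S$ has a nonzero positive part. ∎

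Among the rational curves that meet $X^\circ$ and have positive $\mathcal S$-degree, we call those of least $H$-degree *minimal*.

Direct summands of a tangent bundle need not be integrable [2]. They are integrable on rationally connected manifolds according to the recent preprint [18], but the next lemma does not require integrability.

**Lemma 5.2.** *Let $c$ be a minimal curve.*

1. *It is not numerically equivalent to a connected, non-integral, effective cycle of rational curves meeting $X^\circ$.*
2. *It is tangent to $\mathcal S$, and $c^*\mathcal N$ is trivial. In particular $c$ is free.*

*Proof.* (1) The components of such a cycle have smaller $H$-degree than $c$. By minimality and Lemma 5.1, any component meeting $X^\circ$ has $\mathcal S$-degree zero and lies in $X^\circ$. By connectedness this applies to all components. The $\mathcal S$-degree of $c$ would then be zero.

(2) By minimality, $c$ is birational onto its image. Choose a coordinate $t$ with $c(0)\in X^\circ$ and $c(\infty)\neq c(0)$. Let $M$ be the scheme of maps agreeing with $c$ at $0$ and $\infty$. By (1) and (F2), it has dimension 1 at $[c]$. Near $[c]$, the reduced scheme $M_{\mathrm{red}}$ is therefore the orbit of $c$ under $\mathbf C^*$. Its tangent line is spanned by $\xi=dc(t\partial_t)$.

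Let $\mathrm{ev}:\mathbf{CP}^1\times M\to X$ be the universal map. The section $\theta(d\,\mathrm{ev}(t\partial_t))$ of $\mathrm{ev}^*T$ vanishes along $\{0,\infty\}\times M$. By the universal property it defines a vector field on the scheme $M$, whose value at $[c]$ is $\theta(\xi)$. In characteristic zero, derivations preserve the nilradical, so this vector field is tangent to $M_{\mathrm{red}}$. Thus $\theta(\xi)$ is a constant multiple of $\xi$. Since $\theta$ is a projection, $c$ is tangent either to $\mathcal S$ or to $\mathcal N$.

For local sections $v$ of $\mathcal S$ and $w$ of $\mathcal N$, the $\mathcal N$-component of $[v,w]$ defines a partial connection on $\mathcal N$ along $\mathcal S$; compare [2]. The same holds with the summands exchanged. So on a rational curve tangent to one summand, the other has a holomorphic connection and is trivial. Since $\deg c^*\mathcal S>0$, the curve is tangent to $\mathcal S$ and $c^*\mathcal N$ is trivial. ∎

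Let $\mathcal H$ be the component of the space of rational curves containing a chosen minimal curve. It covers $X$, and all of its members that meet $X^\circ$ are minimal. By Lemma 5.2(1), the members through a point of $X^\circ$ form a proper family. So (F3) applies.

Let $k+1$ be the anticanonical degree of these curves. For a standard member $c$ meeting $X^\circ$, let $T^+=\mathcal O(2)\oplus\mathcal O(1)^{k-1}$ be the positive part of $c^*T$. Since $c^*\mathcal N$ is trivial, $T^+\subset c^*\mathcal S$.

### 5.2. Abel's theorem along minimal curves

Let $U$ be the space of parametrized standard members of $\mathcal H$ that meet $\Delta$ only transversally and at smooth points. By freeness, a general member belongs to $U$.

For $c\in U$, the curve $Z\times_X\mathbf{CP}^1$ is smooth. Let $C$ be one of its connected components and $K\subset G$ the stabilizer of $C$, so that $C/K=\mathbf{CP}^1$. We have
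$$\mathfrak a=\mathfrak a^K\oplus\mathfrak a_K,\qquad\text{where}\quad\mathfrak a_K=\sum_{g\in K}(1-g)\mathfrak a .$$

**Lemma 5.3.** *At every unramified point $z$ of $C$,*
$$A_z(T^+)\subset\mathfrak a_K\qquad\text{and}\qquad\mathfrak a_K(z)=T^+ .$$

*Proof.* The bundle $c^*T/T^+$ is trivial. The image of any $a\in\mathfrak a$ in its pullback to $C$ is therefore constant, and in particular $K$-invariant. This gives $\mathfrak a_K(z)\subset T^+$. (This step is the device used by Hwang and Mok [15].)

Next we show that every $\beta\in\mathfrak w^K$ annihilates $T^+$. Over a small ball about $c$ in $U$, the curve $C$ moves in a smooth family of $K$-covers of $\mathbf{CP}^1$. The total space of this family maps to the smooth locus of $Z$. On each fibre, $\beta$ is a $K$-invariant holomorphic 1-form. It descends to $\mathbf{CP}^1$ and so vanishes.

Along $C$, the pullback of $\beta$ is thus a section of the conormal bundle of $C$ in the family. That bundle is trivial, so the section is constant. Concretely, for each $s\in T_cU=H^0(c^*T)$, the function $\beta(s)$ is constant on the unramified part of $C$. Any vector of $T^+$ at one such point is the value of a section $s$ that vanishes at another. Hence $\beta(T^+)=0$.

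Since $A$ is invariant, its component in $\mathfrak w\otimes\mathfrak a^K$ has coefficients in $\mathfrak w^K$. It follows that $A_z(T^+)\subset\mathfrak a_K$. Finally, for $v\in T^+$ we have $v=\theta(v)=A_z(v)(z)\in\mathfrak a_K(z)$. ∎

**Corollary 5.4.** *For general $x\in X$, the variety $\mathcal C_x$ is a union of linear subspaces.*

*Proof.* Fix $z$ over $x$. Because $x$ is general, the tangent directions of curves from $U$ are dense in $\mathcal C_x$. By Lemma 5.3, each of them lies in a $k$-dimensional subspace of the form $\mathfrak a_K(z)$. There are finitely many subgroups $K$, and $\mathcal C_x$ has pure dimension $k-1$. ∎

## 6. THE PROJECTIVE FACTOR

### 6.1. A web of projective spaces

Let $\rho:X^\dagger\to X$ and $\pi:X^\flat\to B$ be given by (F3). We enlarge $Z$ so that $f$ factors through $\rho$, and we pull back $\mathfrak a$ and $A$. This does not change $\theta$, $X^\circ$ or $\mathcal H$, and Lemma 5.3 applies to the new cover.

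A line in a fibre of $\pi$ has anticanonical degree $k+1$ both in $X^\flat$ and in $X$. So the ramification divisor of $\rho$ misses a general fibre. After shrinking $B$, we may assume that

* $B$ is smooth,
* $\rho$ is étale on $X^\flat$, and
* every component of $\rho^{-1}(\Delta)\cap X^\flat$ dominates $B$.

Pulling back the fibration $\pi$ gives a foliation of rank $k$ on $Z$. Let $\mathcal F_1,\dots,\mathcal F_m$ be its distinct translates under $G$. For each $i$, choose a map $\psi_i:Z\to X^\dagger$ over $X$ that induces $\mathcal F_i$. Put $Z_i=\psi_i^{-1}(X^\flat)$. Then $\mathcal F_i$ is the foliation by the fibres of the *proper* map
$$\pi_i=\pi\circ\psi_i:Z_i\to B.$$
Let $\mathfrak a_i\subset\mathfrak a$ consist of the sections that are tangent to $\mathcal F_i$ at a general point. The group $G$ permutes these subspaces transitively.

**Lemma 6.1.** *At a general point $z\in Z$:*

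1. *$\mathfrak a_i(z)=\mathcal F_i(z)$ and $A_z(\mathcal F_i(z))\subset\mathfrak a_i$. In particular $\mathcal F_i(z)\subset\mathcal S_{f(z)}$.*
2. *$\mathcal F_i(z)\cap\mathcal F_j(z)=0$ for $i\ne j$. In particular $\mathfrak a_i\cap\mathfrak a_j=0$.*

*Proof.* (1) A general line through $\psi_i(z)$ in its fibre gives a curve in $U$ with $T^+=\mathcal F_i(z)$. By Lemma 5.3, there is a subgroup $K$ with
$$\mathfrak a_K(z)=\mathcal F_i(z),\qquad A_z(\mathcal F_i(z))\subset\mathfrak a_K.$$
One subgroup $K$ serves for a Zariski dense set of points $z$. For this subgroup $\mathfrak a_K\subset\mathfrak a_i$, and both claims follow.

(2) Compare [11]. If the intersection is nonzero, then the fibres of $\pi_i$ and $\pi_j$ through $z$ share a complete irreducible curve $W\ni z$. On $W$, the subbundle $\psi_i^*T_{X^\flat/B}$ of $f^*T$ is ample, and the quotient $f^*T/\psi_j^*T_{X^\flat/B}$ is trivial. The map from the first to the second therefore vanishes. So $\mathcal F_i(z)=\mathcal F_j(z)$, and $i=j$. ∎

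### 6.2. Ramification

Let $D\subset Z$ be a prime divisor over $\Delta$, with inertia generator $\sigma$. At a general point of $D$ we use the coordinates of §4.1. We say that

* $D$ is *$i$-horizontal* if it meets $Z_i$, in which case it dominates $B$;
* a section $a$ of $f^*T$ is *logarithmic along $D$* if $dh(a)\in h\,\mathcal O_Z$ at a general point of $D$;
* $\mathcal S$ is *tangent to $f(D)$* if $dh|_{\mathcal S}$ vanishes along $f(D)$.

**Lemma 6.2.**

1. *If $D$ is $i$-horizontal, then $(1-\sigma)\mathfrak a\subset\mathfrak a_i$, and $\mathcal S$ is not tangent to $f(D)$.*
2. *If $D$ is not $i$-horizontal, then every element of $\mathfrak a_i$ is logarithmic along $D$.*
3. *If every element of $\mathfrak a$ is logarithmic along $D$, then $\mathcal S$ is tangent to $f(D)$.*

*Proof.* (1) The maps $\psi_i$ and $\psi_i\circ\sigma$ both lift $f$. They agree at a point of $D\cap Z_i$, and $\rho$ is étale at its image. So they are equal.

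Consequently $\sigma$ acts on the Stein factorization $Z_i\to B'\to B$ of $\pi_i$. It fixes the image of $D$, which is dense in the irreducible variety $B'$. Hence it acts trivially on $B'$. For $a\in\mathfrak a$, the section $d\pi(a)$ of $\pi_i^*T_B$ comes from $B'$ and is therefore $\sigma$-invariant. This means that $a-\sigma a\in\mathfrak a_i$.

By generic smoothness, the fibres of $\pi$ are transverse to $\psi_i(D)$ at a general point of that divisor. Since these fibres are tangent to $\mathcal S$, the second claim follows.

(2) The foliation $\mathcal F_i$ is regular at a general point of $D$. Its general leaves lie in compact fibres of $\pi_i$, which miss $D$. So it is tangent to $D$. It therefore has a local frame consisting of vector fields of the form
$$b_0\,u\,\partial_u+\sum_\nu b_\nu\,\partial_{y_\nu},$$
whose $y$-components are linearly independent along $D$. Their images in $f^*T$ are the sections
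$$e\,b_0\,h\,\partial_h+\sum_\nu b_\nu\,\partial_{y_\nu}.$$
These are logarithmic and are still linearly independent along $D$. Every element of $\mathfrak a_i$ is thus a holomorphic combination of them.

(3) By (4.2) we have $dh\circ\theta=h\beta$, where
$$\beta=\sum_l\frac{dh(a_l)}{h}\,\alpha_l .$$
The form $\beta$ is $\sigma$-invariant, and by hypothesis it is holomorphic. By (4.1) it descends to a holomorphic form on $X$. Hence $dh\circ\theta$ vanishes along $f(D)$. ∎

**Proposition 6.3.** *We have $\mathfrak a=\mathfrak a_1\oplus\dots\oplus\mathfrak a_m$, and $G$ acts nontrivially on $\mathfrak a$.*

*Proof.* Take a general line $\ell$ in a general fibre of $\pi$, and a connected component $C$ of $\psi_1^{-1}(\ell)$. Since $\rho$ is étale along $\ell$, this is a component of $Z\times_X\ell$. Let $K$ be its stabilizer.

Because $\ell$ is simply connected, $K$ is generated by inertia generators of divisors meeting $C$. These divisors are 1-horizontal. By Lemma 5.3, $\mathfrak a_K\ne0$. So there is a 1-horizontal divisor $D$ whose inertia generator acts nontrivially on $\mathfrak a$.

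By Lemmas 6.2(1) and 6.1(2), $D$ is not $j$-horizontal for any $j\neq1$. By Lemma 6.2(2), all elements of $\mathfrak b=\sum_{j\ne1}\mathfrak a_j$ are then logarithmic along $D$. By Lemma 6.2(1) and (3), some element of $\mathfrak a$ is not. Hence $\mathfrak b\ne\mathfrak a$.

The subspace
$$\sum_i\Big(\mathfrak a_i\cap\sum_{j\ne i}\mathfrak a_j\Big)$$
is $G$-invariant and is contained in $\mathfrak b$. Since $\mathfrak a$ is irreducible, this subspace is zero. So the sum of the $\mathfrak a_i$ is direct. That sum is a nonzero submodule and therefore equals $\mathfrak a$. ∎

Let $A^i$ be the component of $A$ in $\mathfrak w\otimes\mathfrak a_i$. At unramified points define
$$\theta_i(v)=A^i_z(v)(z).$$
These are meromorphic endomorphisms of $f^*T$. They are permuted by $G$, and their sum is $\theta$. By Lemma 6.1(1), $\theta_i$ takes values in $\mathcal F_i$ and vanishes on $\mathcal F_j$ for $j\ne i$. It is therefore the identity on $\mathcal F_i$. So each $\theta_i$ is an idempotent of rank $k$, and
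$$\theta_i\theta_j=0\quad(i\ne j),\qquad\theta_i\theta=\theta_i.\tag{6.4}$$

**Proposition 6.5.** *Let $G_1$ be the stabilizer of $\mathcal F_1$ and put $X_1=Z/G_1$. Then $X_1\to X$ is étale, and $\mathcal F_1$ descends to the relative tangent bundle of a holomorphic $\mathbf{CP}^k$-bundle $X_1\to B_1$.*

*Proof.* We first show that each $\theta_i$ is holomorphic. As $Z$ is normal, it is enough to check this at a general point of each divisor $D$ over $\Delta$.

**Case 1: $D$ is $j$-horizontal for some $j$.** Then $\sigma\mathfrak a_i\subset\mathfrak a_i+\mathfrak a_j$ for all $i$. In particular $\sigma$ preserves $\mathfrak a_j$. Since $\sigma$ permutes the direct summands $\mathfrak a_i$, it must preserve each of them. So $A^i$ is $\sigma$-invariant. As in the construction of $\theta_A$, (4.1) now shows that $\theta_i$ is holomorphic.

**Case 2: $D$ is $j$-horizontal for no $j$.** By Proposition 6.3 and Lemma 6.2(2) and (3), $\mathcal S$ is tangent to $f(D)$. Since $h\partial_h=\frac1e u\partial_u$, local sections of $\mathcal S$ lift to holomorphic vector fields on $Z$. The forms in $\mathfrak w$ take holomorphic values on them. Hence $\theta_i=\theta_i\theta$ is holomorphic.

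The $\theta_i$ are thus idempotents of rank $k$ at every point of $Z$. If $g\in G$ fixes a point $z$, then $\theta_{g(i)}(z)=\theta_i(z)$. By (6.4), this forces $g(i)=i$. So all stabilizers of points act trivially on the indices, and $X_1\to X$ is étale.

The idempotent $\theta_1$ descends to $X_1$. Its image $\mathcal F$ is an integrable direct summand of $T_{X_1}$. A general fibre of $\pi$ is simply connected, so it lifts to an immersion $\mathbf{CP}^k\to X_1$ tangent to $\mathcal F$. This immersion is a covering of a compact leaf. Every automorphism of $\mathbf{CP}^k$ has a fixed point, so the leaf is $\mathbf{CP}^k$ itself.

By (F4), $\mathcal F$ is the relative tangent bundle of a submersion $X_1\to B_1$. The complement $\ker\theta_1$ lifts local holomorphic vector fields from $B_1$. Their flows trivialize the submersion locally. ∎

### 6.3. Finiteness of the monodromy

**Proposition 6.6.** *The bundle $X_1\to B_1$ becomes trivial over a finite étale cover of $B_1$.*

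*Proof.* Choose a finite $G_1$-invariant set $\Sigma$ spanning $\mathfrak a_1$. Its elementary symmetric functions descend to sections of the bundles $\operatorname{Sym}^l\mathcal F$ on $X_1$. On a fibre $P\cong\mathbf{CP}^k$, they define a point
$$s_P\in R=\bigoplus_{l=1}^{|\Sigma|}H^0(\mathbf{CP}^k,\operatorname{Sym}^lT_{\mathbf{CP}^k}).$$
We claim that for general $P$, the point $s_P$ has closed orbit and finite stabilizer under $\mathrm{PGL}_{k+1}$.

Suppose not. By the Hilbert–Mumford criterion, there is a nontrivial one-parameter subgroup $\lambda$ such that $\lambda(t)_*s_P$ stays bounded as $t\to0$. Let $v$ be the vector field generating $\lambda$. Choose $x\in P$, not lying over $\Delta$, with $v(x)\neq0$. Put $\gamma(t)=\lambda(t)^{-1}x$.

After a substitution $t=\tau^N$, the arc $\gamma$ lifts to a holomorphic map $z(\tau)$ from a disc about $0$ to $\widetilde Z$. It is unramified for small $\tau\ne0$. Write $A^1=\sum\alpha_l\otimes a_l$ with $a_l\in\Sigma$. Since $v$ is tangent to $\mathcal F$, we have $v=\theta_1(v)$. Evaluating at $\gamma(t)$ and applying $d\lambda(t)$, which preserves $v$, gives
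$$v(x)=\sum_l\alpha_l\big(v(\gamma(t))\big)\;d\lambda(t)\big(a_l(z(\tau))\big).$$

We have $v(\gamma(t))=-t\gamma'(t)$. So the scalar factors are
$$\alpha_l\big(v(\gamma(t))\big)=-\frac{\tau}{N}\,\alpha_l\big(z'(\tau)\big).$$
They tend to zero, because $\alpha_l$ is holomorphic on $\widetilde Z$. The vectors $d\lambda(t)(a(z(\tau)))\in T_xP$, for $a\in\Sigma$, have elementary symmetric functions $(\lambda(t)_*s_P)(x)$. These are bounded, so the vectors are bounded. Letting $\tau\to0$ gives $v(x)=0$. This contradiction proves the claim.

Let $\mathcal P\to B_1$ be the principal $\mathrm{PGL}_{k+1}$-bundle associated with $X_1$. The points $s_P$ define an equivariant holomorphic map $s:\mathcal P\to R$. Invariant polynomials on $R$ give holomorphic functions on the compact manifold $B_1$, and these are constant. So the image of $s$ lies in one fibre of the quotient map $R\to R/\!/\mathrm{PGL}_{k+1}$.

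This fibre contains a closed orbit with finite stabilizer $\Gamma$. That orbit lies in the closure of every orbit in the fibre and has the largest possible dimension, so it is the whole fibre. The preimage under $s$ of one of its points is therefore a reduction of $\mathcal P$ to the finite group $\Gamma$. A connected component of this reduction is the required cover of $B_1$. ∎

## 7. CLASSIFICATION

We can now collect the results of §§4–6.

**Theorem 7.1.** *Let $q:Y\to X$ be a finite surjective morphism of degree $d$ from a normal irreducible variety. Suppose that $\kappa(\eta)\ne0$ for some $\eta\in H^0(Y,q^*T)$. Then a finite étale cover of $X$ either*

* **(A)** *carries a nowhere vanishing holomorphic vector field, or*
* **(B)** *is isomorphic to $\mathbf{CP}^k\times X'$ for some $k\ge1$ and some projective manifold $X'$.*

*In case (B) we may take $k\le d-1$.*

*Proof.* Let $Z\to X$ be the Galois closure of $q$. By the trace map, $\mathcal O_Y$ is a direct summand of the direct image of $\mathcal O_Z$. So $\kappa(\eta)$ remains nonzero on $Z$, and Proposition 4.3 applies.

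If $\deg\mathcal S\le0$, Proposition 4.4 gives (A). If $\deg\mathcal S>0$, Propositions 6.5 and 6.6 give (B).

In the second case, $\mathfrak a$ is a nontrivial irreducible constituent of the permutation representation on the orbit $G\eta$. This orbit has at most $d$ elements. Hence $k\le\dim\mathfrak a\le d-1$. ∎

**Theorem 7.2.** *If $X$ has a normal spectral cover of degree $d\ge2$, then a finite étale cover of $X$ satisfies (A), or satisfies (B) with $k\le d-1$. Conversely, a projective manifold satisfying (A) has a smooth spectral cover of degree 2, and one satisfying (B) has a smooth connected spectral cover of degree $k+1$.*

*Proof.* A normal variety is the disjoint union of its irreducible components. By Proposition 2.1, $\kappa(\eta)\neq0$ on one component of the cover. Apply Theorem 7.1 to that component.

For the converse, in case (A) take the zero section together with the graph of the vector field. In case (B), take the product of the cover $Y_1$ from Theorem 3.1 with the zero section of $T_{X'}$. ∎

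Corollary 2.2 excludes (A) on a simply connected manifold, which leaves the following.

**Corollary 7.3.** *For a simply connected projective manifold $X$ and an integer $r\ge2$, the following are equivalent.*

1. *There is a stable co-Higgs bundle on $X$ of some rank $d$, with $2\le d\le r$, whose spectral cover is smooth of degree $d$.*
2. *There is a normal spectral cover of $X$ of some degree $d$, with $2\le d\le r$.*
3. *$X\cong\mathbf{CP}^k\times X'$ for some $k$ with $1\le k<r$.*

*In particular, the least degree greater than 1 of a normal spectral cover of $\mathbf{CP}^n$ is $n+1$.*

The complementary factor contributes nothing to the cover. Splitting off projective spaces one at a time, we can write a simply connected $X$ as $P\times X'$. Here $P$ is a product of projective spaces, and $X'$ has no projective space of positive dimension as a direct factor. Either factor may be a point.

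**Theorem 7.4.** *Every normal spectral cover of $X=P\times X'$ is the product of a connected normal spectral cover of $P$ with the graph of a vector field on $X'$.*

*Proof.* Let $Y$ be the cover, and consider its image in $\operatorname{Tot}(T_P)\times X'$. For fixed $p\in P$, the symmetric functions of the $T_P$-components of the sheets are holomorphic functions on $\{p\}\times X'$. They are therefore constant. So the image is $Y_0\times X'$ for a spectral cover $Y_0$ of $P$.

A general fibre of $Y\to Y_0$ is a normal spectral cover of $X'$. By Corollary 7.3 it has degree 1. Hence $Y\to Y_0\times X'$ is finite and birational, and $Y=Y_0^\nu\times X'$, where $Y_0^\nu$ is the normalization of $Y_0$.

The $T_{X'}$-component of $\eta$ is a morphism from the projective variety $Y_0^\nu$ to $H^0(X',T_{X'})$. It is therefore locally constant. So each component of $Y$ is the product of a normal spectral cover $Y^j$ of $P$ with the graph of a vector field $v_j$.

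If $Y^j$ has degree $d_j$, then it is homologous in $\operatorname{Tot}(T_P)$ to $d_j$ times the zero section. Thus $Y^i\cdot Y^j=d_id_j\,\chi(P)>0$, and $Y^i$ meets $Y^j$. The graphs of $v_i$ and $v_j$ also meet, by Corollary 2.2. Any two components of $Y$ therefore intersect. Since $Y$ is normal, it has only one. ∎

**Corollary 7.5.** *Suppose that no finite étale cover of $X$ satisfies (A) or (B). Let $Y$ be a normal projective variety, and let $q_t:Y\to X$ be a holomorphic family of surjective morphisms parametrized by a disc. Then for every line bundle $L$ on $X$, the isomorphism class of $q_t^*L$ is independent of $t$.*

*Proof.* We may assume that $L$ is ample and take $H=L$. The derivative of the map $t\mapsto q_t^*H\in\operatorname{Pic}(Y)$ is $\kappa(\partial q_t/\partial t)$. The section $\partial q_t/\partial t$ descends to the Stein factorization of $q_t$, which is normal and finite over $X$. By Theorem 7.1, the derivative vanishes for every $t$. ∎

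## 8. REMARKS

### 8.1. Schwarzenberger bundles and normality

By Corollary 7.3, no spectral cover of $\mathbf{CP}^2$ of degree 2 is normal. The singularities found in [20, §8.1] are thus forced by the rank, whatever the underlying bundle.

The same examples show that normality cannot be dropped from Theorem 7.2. Their fields have the form $\phi\otimes C$, where $C$ is a section of $T(-1)$ vanishing at one point. Such a field lifts to the blow-up of that point. The blow-up is simply connected and is not a product, yet it has an irreducible spectral cover of degree 2.

### 8.2. Images of abelian varieties

Let $Z$ be a projective manifold with a nowhere vanishing vector field $\xi$, and let $f:Z\to X$ be finite and surjective. Corollary 2.2, applied to $Z$ with the ample bundle $f^*H$, gives $\kappa(df(\xi))\ne0$. If $X$ is simply connected, Theorem 7.1 shows that $X\cong\mathbf{CP}^k\times X'$ with $k\geq1$.

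When $Z$ is an abelian variety, the Stein factorization of $Z\to X'$ exhibits $X'$ as a finite image of another abelian variety. By induction, $X$ is a product of projective spaces. This is the simply connected projective case of the theorem of Demailly, Hwang and Peternell [6], which builds on the work of Hwang and Mok [14]. To split off one factor, a single vector field without zeros suffices.

### 8.3. Further covers of projective space

For simply connected manifolds, Theorem 7.4 reduces the search for smooth spectral covers to products of projective spaces. On $\mathbf{CP}^n$, such a cover of degree greater than 1 is irregular and has degree at least $n+1$. We do not know whether the degree is bounded for fixed $n\ge2$, or whether a smooth spectral cover of $\mathbf{CP}^2$ can be of general type.

## References

[1] Araujo, C. Rational curves of minimal degree and characterizations of projective spaces. *Math. Ann. 335* (2006), 937–951. arXiv:math/0410584.

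[2] Beauville, A. Complex manifolds with split tangent bundle. In *Complex Analysis and Algebraic Geometry*. de Gruyter, Berlin, 2000, pp. 61–70.

[3] Bott, R. Vector fields and characteristic numbers. *Michigan Math. J. 14* (1967), 231–244.

[4] Corrêa, M. Rank two nilpotent co-Higgs sheaves on complex surfaces. *Geom. Dedicata 183* (2016), 25–31.

[5] Debarre, O. *Higher-Dimensional Algebraic Geometry*. Universitext, Springer, New York, 2001.

[6] Demailly, J.-P., Hwang, J.-M., and Peternell, T. Compact manifolds covered by a torus. *J. Geom. Anal. 18* (2008), 324–340.

[7] Friedman, R., Morgan, J. W., and Witten, E. Vector bundles over elliptic fibrations. *J. Algebraic Geom. 8* (1999), 279–401.

[8] Gualtieri, M. Generalized complex geometry. *Ann. of Math. (2) 174* (2011), 75–123.

[9] Hitchin, N. J. Generalized holomorphic bundles and the B-field action. *J. Geom. Phys. 61* (2011), 352–362.

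[10] Höring, A. Uniruled varieties with split tangent bundle. *Math. Z. 256* (2007), 465–479. arXiv:math/0505327.

[11] Hwang, J.-M. Deformation of holomorphic maps onto Fano manifolds of second and fourth Betti numbers 1. *Ann. Inst. Fourier 57* (2007), 815–823.

[12] Hwang, J.-M. Unobstructedness of deformations of holomorphic maps onto Fano manifolds of Picard number 1. arXiv:0908.2009.

[13] Hwang, J.-M., Kebekus, S., and Peternell, T. Holomorphic maps onto varieties of non-negative Kodaira dimension. *J. Algebraic Geom. 15* (2006), 551–561.

[14] Hwang, J.-M., and Mok, N. Projective manifolds dominated by abelian varieties. *Math. Z. 238* (2001), 89–100.

[15] Hwang, J.-M., and Mok, N. Birationality of the tangent map for minimal rational curves. *Asian J. Math. 8* (2004), 51–63.

[16] Kebekus, S., Solá Conde, L., and Toma, M. Rationally connected foliations after Bogomolov and McQuillan. *J. Algebraic Geom. 16* (2007), 65–81. arXiv:math/0505222.

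[17] Kollár, J. *Rational Curves on Algebraic Varieties*. Springer, Berlin, 1996.

[18] OpenAI. Integrability of split tangent bundles on rationally connected manifolds. Preprint, 2026, github.com/openai/math.

[19] Rayan, S. Co-Higgs bundles on $\mathbf P^1$. *New York J. Math. 19* (2013), 925–945.

[20] Rayan, S. Constructing co-Higgs bundles on $\mathbf{CP}^2$. *Q. J. Math. 65* (2014), 1437–1460. arXiv:1309.7014.

[21] Simpson, C. T. Moduli of representations of the fundamental group of a smooth projective variety II. *Inst. Hautes Études Sci. Publ. Math. 80* (1994), 5–79.
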